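\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rin}{\rho^{\mathrm{in}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic transport-diffusion equation: a short proof]{A short proof of non-uniqueness in law for the transport-diffusion equation forced by random noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

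\begin{abstract}
Koley and Yamazaki showed that uniqueness in law fails for the transport-diffusion equation on $\T$ under additive, linear multiplicative and transport noise. Their densities lie in $L^{p}$ and their divergence-free drifts in $L^{p'}\cap W^{1,\tilde p}$, where $\frac1p+\frac1{\tilde p}>1+\frac1d$ and $p'<d$. We give a short, self-contained proof of all their theorems from a single deterministic iteration. Each step adds a lattice of balls moving at one common speed, whose masses and volumes are integrals of the current error over the lattice cells. The argument also allows any initial datum in $L^{p}$, and for additive noise it gives global solutions with a deterministic drift that is continuous in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics and mathematics}
The concentration of a substance that diffuses while being carried by an incompressible fluid obeys a linear equation. When the velocity is rough, this equation need not determine the concentration from its initial value. Noise sometimes restores uniqueness \cite{FGP10,BFGM19}, so one would like to know when it does not. Koley and Yamazaki \cite{KY22} proved that for a range of Sobolev drifts none of three standard noises does. They run a multi-parameter convex integration scheme separately for each noise, and twice for transport noise. Our aim is to prove their results, together with the underlying deterministic non-uniqueness, by one elementary construction.

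\subsection{Previous works}
On $\T=\R^{d}/\mathbb{Z}^{d}$, write $p'$ for the H\"older dual of $p$ and consider
\begin{equation}\label{transport}
\partial_{t}\rho+\dv(u\rho)=0,\qquad \dv u=0 .
\end{equation}
DiPerna and Lions \cite{DL89} proved uniqueness of $\rho\in L^{\infty}_{t}L^{p}_{x}$ for $u\in L^{1}_{t}W^{1,p'}_{x}$. Modena and Sz\'ekelyhidi \cite{MS18} introduced the convex integration scheme for \eqref{transport} with Sobolev drift; we use their notion of defect and the form of their iteration. Modena and Sattig \cite{MS20} obtained non-uniqueness for $\rho\in C_{t}L^{p}_{x}$ and $u\in C_{t}(L^{p'}_{x}\cap W^{1,\tilde p}_{x})$ when $\frac1p+\frac1{\tilde p}>1+\frac1d$, and allowed a Laplacian when also $p'<d$. Theirs is the scheme adapted in \cite{KY22}. Sattig and Sz\'ekelyhidi \cite{SS23} gave a Baire category version of the method. Without diffusion the sharp threshold is now known \cite{BCK24a,CS26,H26}.

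Two later constructions are the closest to ours. Bru\`e, Colombo and De Lellis \cite{BCDL21} shortened the proof of \cite{MS20} by using travelling balls of density, each carried by a divergence-free field that is constant on the ball; see \cite{LR25} for a use of this scheme with diffusion. They match the size of the defect by varying the speed, which calls for a partition of unity in the values of the defect and a divergence corrector. Bru\`e, Colombo and Kumar \cite{BCK24b}, for the Euler equations, and Colombo, Colombo and Kumar \cite{CCK25}, for \eqref{transport}, let the radius and the speed of a ball vary along a long closed orbit, and cancel the defect in time average with the help of a temporal corrector. The latter paper reaches a larger range of exponents without diffusion. We take the travelling ball from \cite{BCDL21}, and the varying radius from \cite{BCK24b,CCK25}. The idea of cancelling the defect by the source term of a moving blob is also in \cite{BCK24b}. A single field transporting several densities appears in \cite{PS23}.

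On the stochastic side, the changes of unknown that remove the noise are classical and are those of \cite{KY22}. Preserving adaptedness by one-sided mollification in time comes from Hofmanov\'a, Zhu and Zhu \cite{HZZ24}. For transport noise, a random drift can be obtained by translating a deterministic counterexample, as observed in \cite[Section 6.2]{FGP10} and recalled by Modena and Schenke \cite{MSch23}. The latter treat, up to a stopping time, the harder problem of transport noise with a deterministic drift, which is addressed neither in \cite{KY22} nor here.

The range of exponents below is that of \cite{MS20,KY22}. The contributions of this paper are the following three simplifications.
\begin{itemize}
\item[(a)] We place one ball in each cell of a rigidly moving lattice, and define its mass and volume as integrals over the cell. The velocity is then exactly divergence-free, and the two main estimates are direct sums over the cells. We need no divergence or temporal corrector, no improved H\"older inequality, no bilinear anti-divergence, no partition of speeds and no time averaging. There are no relations between parameters to balance: we fix the lattice and let the speed tend to infinity.
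\item[(b)] The iteration prescribes the mean flux $\int_{\T}\rho u\,dx$ exactly. This quantity was used in \cite[Theorem 2.5]{KY22} to tell solutions apart. Prescribing it gives a whole line of solutions, so no comparison with a Galerkin solution is needed.
\item[(c)] The perturbation is linear in the defect once the radii are chosen, so densities may take values in a Banach space. One deterministic drift then serves all paths of the additive noise at once. No probability, stopping time or gluing enters the construction.
\end{itemize}

\section{Statement of main results}
Throughout, $d\geq3$, and $p\in(1,\infty)$ and $\tilde p\in[1,\infty)$ satisfy
\begin{equation}\label{range}
\frac1p+\frac1{\tilde p}>1+\frac1d\qquad\text{and}\qquad p'<d .
\end{equation}
Let $\cV$ be the space of continuous curves of divergence-free fields $v:[0,\infty)\to L^{p'}(\T)\cap W^{1,\tilde p}(\T)$ that vanish at $t=0$ and tend to zero as $t\to\infty$. We study
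\begin{equation}\label{spde}
d\rho+(\dv(u\rho)-\Delta\rho)\,dt=G(\rho)\,dB,\qquad \rho(0)=\rin,
\end{equation}
where $\rin\in L^{p}(\T)$ is arbitrary and deterministic. Let $(\mathcal F_{t})_{t\geq0}$ be the normal filtration generated by $B$, and write $\langle\cdot,\cdot\rangle$ for the pairing on $\T$. A \emph{solution} is an adapted process $\rho$ with paths in $C([0,\infty);L^{p}(\T))$ such that, for every $\phi\in C^{\infty}(\T)$, the process $\langle\rho,\phi\rangle$ is a semimartingale and a.s.
\begin{equation}\label{weak}
\langle\rho(t),\phi\rangle=\langle\rin,\phi\rangle+\int_{0}^{t}\langle\rho,u\cdot\nabla\phi+\Delta\phi\rangle\,ds+\mathcal N_{\phi}(t)\qquad\forall\, t\geq0 .
\end{equation}
Thus solutions are global and probabilistically strong. Deterministic equations are understood in the same weak sense. The three noises are:
\begin{enumerate}
\item additive, where $B$ is a $GG^{\ast}$-Wiener process in the mean-zero subspace of $L^{2}(\T)$ and $\mathcal N_{\phi}(t)=\langle B(t),\phi\rangle$;
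\item linear multiplicative, where $B$ is a real Brownian motion and $\mathcal N_{\phi}(t)=\int_{0}^{t}\langle\rho,\phi\rangle\,dB$;
\item transport, where $B$ is a Brownian motion in $\R^{d}$ and $\mathcal N_{\phi}(t)=\sum_{i=1}^{d}\int_{0}^{t}\langle\rho,\partial_{i}\phi\rangle\circ dB_{i}$.
\end{enumerate}
We call a family $(\rho_{c})_{c\in\R}$ of solutions with the same $u$, $B$ and $\rin$ \emph{separated in law} if, for every $t>0$, the laws of the $\rho_{c}(t)$ are pairwise distinct. Such a family disproves uniqueness in law on $[0,\infty)$ and on every $[0,T]$.

\begin{theorem}[Linear multiplicative noise in It\^o's interpretation]\label{thm mult}
There exist a deterministic $u\in\cV$ and solutions $(\rho_{c})_{c\in\R}$, separated in law, which belong to $C([0,T];L^{q}(\Omega;L^{p}(\T)))$ for all $T>0$ and $q\in[1,\infty)$. If $c\neq0$ and $t>0$, then $\rho_{c}(t)\not\equiv0$ a.s.
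\end{theorem}

\begin{theorem}[Additive noise]\label{thm add}
Assume that $\mathrm{Tr}((-\Delta)^{\frac d2+2\varsigma}GG^{\ast})<\infty$ for some $\varsigma>0$. There are a.s.\ strictly positive stopping times $(T_{L})_{L\geq1}$, increasing to infinity and independent of the choice of $p$, $\tilde p$ and $\rin$, with the following property. There exist a deterministic $u\in\cV$ and solutions $(\rho_{c})_{c\in\R}$, separated in law, such that for all $T>0$, $L\geq1$ and $q\in[1,\infty)$,
\[
\rho_{c}\in C([0,T];L^{q}(\Omega;L^{p}(\T)))\qquad\text{and}\qquad \rho_{c}\in L^{\infty}(\Omega;C([0,T_{L}];L^{p}(\T))).
\]
Given $T$, $L$ and $\Lambda>0$, every sufficiently large $c$ satisfies $\norm{\rho_{c}(T)}_{L^{p}}>\Lambda$ on $\{T_{L}\geq T\}$.
\end{theorem}

\begin{theorem}[Transport noise in Stratonovich's interpretation]\label{thm trans}
There exist an adapted $u$ with paths in $\cV$ and solutions $(\rho_{c})_{c\in\R}$, separated in law, such that for all $T>0$,
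\[
u\in L^{\infty}(\Omega;C([0,T];L^{p'}(\T)\cap W^{1,\tilde p}(\T))),\qquad \rho_{c}\in L^{\infty}(\Omega;C([0,T];L^{p}(\T))),
\]
and a.s.
\begin{equation}\label{flux}
\int_{\T}\rho_{c}(t,x)u(t,x)\,dx=c\,te^{-t}e_{1}\qquad\forall\,t\geq0 .
\end{equation}
Given $T,\Lambda>0$, every sufficiently large $c$ satisfies $\norm{\rho_{c}(T)}_{L^{p}}>\Lambda$ a.s.
\end{theorem}

\begin{corollary}[Deterministic force]\label{cor force}
Let $f\in L^{1}(0,\infty;L^{p}(\T))$. There exists $u\in\cV$ for which $\partial_{t}\rho+\dv(u\rho)=\Delta\rho+f$, $\rho(0)=\rin$, has solutions $\rho_{c}\in C([0,\infty);L^{p}(\T))$ with $\norm{\rho_{c}(T)}_{L^{p}}\to\infty$ as $c\to\infty$, for every $T>0$.
\end{corollary}

\begin{remark}
These statements contain all the main results of \cite{KY22}.
\begin{itemize}
\item Theorem \ref{thm mult} with $\rin=0$ and $c\neq0$ gives \cite[Theorem 2.1]{KY22}.
\item Theorem \ref{thm add} gives \cite[Theorems 2.2 and 2.3]{KY22}. Choose $L$ so that $\mathbb P(T_{L}\geq T)$ exceeds the prescribed $\kappa<1$. The lower bound for $\norm{\rho(T)}_{L^{p}}$ required there depends on $K,T,L,p,G,\rin$ and $u$, but not on $c$. As $u$ is deterministic, this bound is a number, which we take as $\Lambda$.
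\item Theorem \ref{thm trans} with $\Lambda>K\norm{\rin}_{L^{p}}$ gives \cite[Theorem 2.4]{KY22}. With $\rin=0$ it gives \cite[Theorem 2.5]{KY22}, since the fluxes \eqref{flux} are pairwise distinct for every $t>0$.
\item Corollary \ref{cor force}, with $f$ extended by zero after time $T$, gives \cite[Corollary 2.6]{KY22}.
\end{itemize}
Theorem \ref{thm add} also provides non-uniqueness on a deterministic time interval with a drift that is continuous and adapted, which \cite[Remark 2.4]{KY22} left open.
\end{remark}

All four results are short consequences of the next one, which is deterministic.

\begin{theorem}\label{thm det}
Let $\alpha\in(0,1)$, $\rin\in L^{p}(\T)$ and $f\in L^{1}(0,\infty;L^{p}(\T))$. There exists $v\in\cV$ with the following properties.
\begin{enumerate}
\item[(i)] There is $\sigma\in C([0,\infty);L^{p}(\T))$ such that
\[
\partial_{t}\sigma+\dv(v\sigma)=\Delta\sigma,\qquad\sigma(0)=0,\qquad\int_{\T}\sigma v\,dx=te^{-t}e_{1}.
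\]
\item[(ii)] There is $\bar\rho\in C([0,\infty);L^{p}(\T))$ such that
\[
\partial_{t}\bar\rho+\dv(v\bar\rho)=\Delta\bar\rho+f,\qquad\bar\rho(0)=\rin,\qquad\int_{\T}\bar\rho v\,dx=0 .
\]
\item[(iii)] There are a constant $C$ and a linear map $\cS$ which sends each $z$ that lies in $C^{\alpha}([0,T]\times\T)$ for all $T$ to a function $\theta=\cS z\in C([0,\infty);L^{p}(\T))$ such that
\[
\partial_{t}\theta+\dv(v(z+\theta))=\Delta\theta,\qquad\theta(0)=0,\qquad\norm{\theta(t)}_{L^{p}}\leq C\norm{z}_{C^{\alpha}([0,t]\times\T)} .
\]
If $z$ is a random field adapted to some filtration, then so is the $L^{p}$-valued process $\cS z$.
\end{enumerate}
\end{theorem}

Section \ref{sec prelim} fixes notation and three elementary tools. Theorem \ref{thm det} is proved in Section \ref{sec det}, and the other results in Section \ref{sec stoch}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations and assumptions}
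We write $e_{1},\dots,e_{d}$ for the standard basis of $\R^{d}$, and $B_{r}$ for the open ball of radius $r$ about the origin. For a Banach space $Y$, let $C_{0}(Y)$ be the space of continuous $F:[0,\infty)\to Y$ that vanish at $0$ and at infinity. We set $\norm{F}_{C_{t}Y}\triangleq\sup_{t\geq0}\norm{F(t)}_{Y}$.

In Section \ref{sec det}, velocities take values in $\R^{d}$, densities in a real Banach space $(E,\lvert\cdot\rvert)$, and fluxes in $E^{d}$, with norm $\lvert R\rvert\triangleq\sum_{j}\lvert R^{j}\rvert$. Integrals are Bochner integrals. Only Theorem \ref{thm det}(iii) needs an infinite-dimensional $E$, and one may think of $E=\R$ on a first reading.

The space $E$ comes with an increasing family $(E_{t})_{t\geq0}$ of closed subspaces. A density or flux is \emph{causal} if at each time $t$ it takes its values in $E_{t}$ or $E_{t}^{d}$, respectively. Causality is preserved by sums, limits, multiplication by real functions, and differentiation, integration or convolution in $x$. It is also preserved by convolution in time with a kernel supported in $(0,\infty)$, and by $\partial_{t}$, as one sees from backward difference quotients.

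\subsection{Convex integration}
Fix an even, non-negative $\varphi\in C_{c}^{\infty}(B_{1})$ with $\int\varphi\,dx=1$, and $\eta\in C_{c}^{\infty}(B_{2})$ with $\eta=1$ on $B_{1}$. For each $j$ pick $i\neq j$ and set $W^{j}\triangleq\partial_{i}(\eta x_{i})e_{j}-\partial_{j}(\eta x_{i})e_{i}$. Then
\begin{equation}\label{W}
W^{j}\in C_{c}^{\infty}(B_{2};\R^{d}),\qquad\dv W^{j}=0,\qquad\int W^{j}dx=0,\qquad W^{j}=e_{j}\text{ on }B_{1}.
\end{equation}

\begin{lemma}[Anti-divergence]\label{lem K}
There is a mean-zero $\cK\in L^{1}(\T;\R^{d})$ with $\dv(\cK\ast H)=H-\int_{\T}H\,dx$ for every smooth $H:\T\to E$. Moreover, $\gamma(s)\triangleq\sup_{\lvert y\rvert\leq s}\norm{\cK(\cdot-y)-\cK}_{L^{1}}\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $P_{s}$ be the heat kernel of $\T$ and set $\cK\triangleq-\int_{0}^{\infty}\nabla P_{s}\,ds$. The integral converges in $L^{1}$, because $\norm{\nabla P_{s}}_{L^{1}}$ is $O(s^{-1/2})$ and decays exponentially as $s\to\infty$. We have $\dv(\cK\ast H)=-\int_{0}^{\infty}\partial_{s}(P_{s}\ast H)\,ds=H-\int_{\T}H\,dx$. The last claim is the continuity of translations in $L^{1}$.
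\end{proof}

Given a cell size $h$ with $h^{-1}\in\mathbb N$ and a speed $\omega\geq1$, we use one moving lattice for each direction. For $k=(j,n)$ with $j\in\{1,\dots,d\}$ and $n\in\{0,\dots,h^{-1}-1\}^{d}$, define
\begin{equation}\label{lattice}
x_{k}(t)\triangleq hn+\frac{jh}{d}(1,\dots,1)+\omega te_{j}\in\T,\qquad Q_{k}(t)\triangleq x_{k}(t)+[0,h)^{d}.
\end{equation}
In any expression indexed by $k$, the letter $j$ denotes the first entry of $k$.

\begin{lemma}[Moving lattices]\label{lem lattice}
For each $t$ and $j$, the cubes $Q_{(j,n)}(t)$ partition $\T$. If $k\neq k'$, the distance between $x_{k}(t)$ and $x_{k'}(t)$ is at least $h/d$.
\end{lemma}

\begin{proof}
The first claim is clear, and so is the second when $j=j'$. If $j\neq j'$, use $d\geq3$ to pick $i\notin\{j,j'\}$. The $i$-th coordinate of $x_{k}(t)-x_{k'}(t)$ lies in $(j-j')\frac hd+h\mathbb Z$, and $0<\lvert j-j'\rvert<d$.
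\end{proof}

\section{Proof of Theorem \ref{thm det}}\label{sec det}
Fix a causal $g\in C([0,\infty);L^{p}(\T;E))$ and a causal $J\in C_{0}(E^{d})$. We consider the defect equation with prescribed mean flux,
\begin{equation}\label{defect}
\partial_{t}\theta+\dv\big(v(g+\theta)+R\big)=\Delta\theta,\qquad\dv v=0,\qquad\int_{\T}\big(v(g+\theta)+R\big)\,dx=J .
\end{equation}
A solution $(\theta,v,R)$ of \eqref{defect} is \emph{admissible} if $\theta$ and $v$ are smooth with compact support in $(0,\infty)\times\T$, if $R\in C_{0}(L^{1}(\T;E^{d}))$, and if $\theta$ and $R$ are causal.

\begin{proposition}\label{prop step}
There is $M=M(d,p)$ with the following property. If $(\theta_{0},v_{0},R_{0})$ is admissible, $\delta>0$ and $\norm{R_{0}}_{C_{t}L^{1}}\leq\delta$, then there is an admissible $(\theta_{1},v_{1},R_{1})$ such that
\begin{subequations}\label{step}
\begin{align}
&\norm{\theta_{1}-\theta_{0}}_{C_{t}L^{p}}\leq M\delta^{\frac1p}, &&\norm{v_{1}-v_{0}}_{C_{t}L^{p'}}\leq M\delta^{\frac1{p'}},\label{step a}\\
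&\norm{v_{1}-v_{0}}_{C_{t}W^{1,\tilde p}}\leq\delta, &&\norm{R_{1}}_{C_{t}L^{1}}\leq\delta/2 .\label{step b}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm det} assuming Proposition \ref{prop step}]
Let $X$ be the Banach space of bounded $\alpha$-H\"older functions on $[0,\infty)\times\T$, and let $\ev(t,x)\in X^{\ast}$ be evaluation at $(t,x)$. The map $\ev$ is $\alpha$-H\"older continuous into $X^{\ast}$. Let $Y_{t}$ be the closed span of $\{\ev(s,y):s\leq t,\ y\in\T\}$. We take
\[
E\triangleq\R\times\R\times X^{\ast},\qquad E_{t}\triangleq\R\times\R\times Y_{t},\qquad g\triangleq(0,g_{0},\ev),\qquad J\triangleq(te^{-t},0,0)\,e_{1},
\]
with the sum norm on $E$, where $g_{0}(t)\triangleq e^{t\Delta}\rin+\int_{0}^{t}e^{(t-s)\Delta}f(s)\,ds$.

The triple $(0,0,J)$ is admissible, because $J$ does not depend on $x$, and $\norm{J}_{C_{t}L^{1}}\leq1$. Applying Proposition \ref{prop step} with $\delta=1,\frac12,\frac14,\dots$ yields admissible triples $(\theta_{n},v_{n},R_{n})$. By \eqref{step},
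\[
\theta_{n}\to\theta\ \text{ in }C_{0}(L^{p}(\T;E)),\qquad v_{n}\to v\ \text{ in }\cV,\qquad R_{n}\to0\ \text{ in }C_{0}(L^{1}(\T;E^{d})).
\]
By H\"older's inequality $v_{n}(g+\theta_{n})\to v(g+\theta)$ in $C([0,T];L^{1})$ for every $T$. Hence $(\theta,v,0)$ solves \eqref{defect} weakly, and $\theta$ is causal. Write $\theta=(\sigma,\tilde\theta,\Xi)$. The first component of \eqref{defect} is (i), and the second is (ii) with $\bar\rho\triangleq g_{0}+\tilde\theta$.

For (iii), the stopped function $z^{t}(s,y)\triangleq z(s\wedge t,y)$ satisfies $\norm{z^{t}}_{X}=\norm{z}_{C^{\alpha}([0,t]\times\T)}$. Define
\[
(\cS z)(t,x)\triangleq\Xi(t,x)[z^{t}].
\]
The required bound holds with $C=\norm{\Xi}_{C_{t}L^{p}}$. For $t\leq T$, every functional in $Y_{t}$ takes the same value at $z^{t}$ and at $z^{T}$, so $\cS z=\Xi[z^{T}]$ on $[0,T]$. Therefore $\cS z$ is continuous in $L^{p}$, and evaluating the third component of \eqref{defect} at $z^{T}$ gives its equation.

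Finally, for $\phi\in L^{p'}(\T)$ the functional $\int_{\T}\Xi(t,x)\phi(x)\,dx$ belongs to $Y_{t}$. So $\langle(\cS z)(t),\phi\rangle$ is the limit of a sequence of finite linear combinations of values $z(s,y)$ with $s\leq t$, whose points and coefficients do not depend on $z$. As $L^{p}(\T)$ is separable, $\cS z$ is adapted whenever $z$ is.
\end{proof}

\begin{remark}
The idea behind Proposition \ref{prop step} is as follows. The small density $R_{0}^{j}/\omega$, moving with velocity $\omega e_{j}$, has flux $R_{0}^{j}e_{j}$. Moving all the fluid at that speed is too expensive. So we gather the mass of each cell into a tiny ball and move only the ball, whose volume is chosen to balance the $L^{p}$ cost of the density against the $L^{p'}$ cost of the velocity.
\end{remark}

\subsection{Proof of Proposition \ref{prop step}}
Extend $R_{0}$ by zero to $t<0$, and let $\psi_{\ell}\geq0$ be a space-time mollifier supported in $(0,\ell)\times B_{\ell}$. Since $R_{0}\in C_{0}(L^{1})$, we can fix $\ell>0$ and $\zeta\in C_{c}^{\infty}((0,\infty);[0,1])$ so that the smooth causal function $a\triangleq\zeta\,(R_{0}\ast\psi_{\ell})$ satisfies
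\begin{equation}\label{moll}
\norm{R_{0}-a}_{C_{t}L^{1}}\leq\delta/8 .
\end{equation}
The real function $A\triangleq\delta+\lvert R_{0}\rvert\ast\psi_{\ell}$ is smooth with bounded derivatives, and
\begin{equation}\label{A}
A\geq\delta,\qquad A\geq\lvert a\rvert,\qquad\int_{\T}A(t,x)\,dx\leq2\delta .
\end{equation}
Fix $\chi\in C_{c}^{\infty}((0,\infty);[0,1])$ equal to one on the support of $\zeta$. By Lemma \ref{lem K} we can also fix $h$, with $h^{-1}\in\mathbb N$, so small that
\begin{equation}\label{h}
\gamma(dh)\sum_{j=1}^{d}\norm{\partial_{j}a^{j}}_{C_{t}L^{1}}\leq\delta/8 .
\end{equation}
From now on only $\omega$ varies. The constants implicit in $\lesssim$ and $\approx$ may depend on everything fixed so far, including the number of cells, but not on $\omega$ or $t$.

\subsubsection{The perturbations}
To each cell of \eqref{lattice} we attach a mass, a weight and a radius:
\begin{equation}\label{mass}
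m_{k}(t)\triangleq\frac1\omega\int_{Q_{k}(t)}a^{j}(t,y)\,dy,\qquad\mu_{k}(t)\triangleq\int_{Q_{k}(t)}A(t,y)\,dy,\qquad r_{k}(t)\triangleq\big(\omega^{-p'}\mu_{k}(t)\big)^{\frac1d}.
\end{equation}
By \eqref{A} and Lemma \ref{lem lattice},
\begin{equation}\label{sum}
\lvert m_{k}\rvert\leq\frac{\mu_{k}}{\omega},\qquad\mu_{k}\geq\delta h^{d},\qquad\sum_{k}\mu_{k}\leq2d\delta .
\end{equation}
Since $Q_{k}$ is translated with velocity $\omega e_{j}$, these functions are smooth, and
\begin{equation}\label{mdot}
\dot m_{k}=\int_{Q_{k}}\big(\partial_{j}a^{j}+\omega^{-1}\partial_{t}a^{j}\big)\,dy,\qquad\lvert\dot\mu_{k}\rvert\lesssim\omega .
\end{equation}
With $r\triangleq\omega^{-p'/d}$, it follows that
\begin{equation}\label{sizes}
\lvert m_{k}\rvert\lesssim\omega^{-1},\qquad r_{k}\approx r,\qquad\lvert\dot r_{k}\rvert=\frac{r_{k}\lvert\dot\mu_{k}\rvert}{d\mu_{k}}\lesssim\omega r .
\end{equation}
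We take $\omega$ so large that $4r_{k}(t)<h/d$ for all $k$ and $t$. The balls $x_{k}+B_{2r_{k}}$ are then embedded in $\T$, and are disjoint by Lemma \ref{lem lattice}. Define
\begin{equation}\label{pert}
\varphi_{k}\triangleq r_{k}^{-d}\varphi\Big(\frac{x-x_{k}}{r_{k}}\Big),\quad\Theta\triangleq\sum_{k}m_{k}\varphi_{k},\quad\vartheta\triangleq\Theta-\int_{\T}\Theta\,dx,\quad w\triangleq\chi\,\omega\sum_{k}W^{j}\Big(\frac{x-x_{k}}{r_{k}}\Big).
\end{equation}
Both $\vartheta$ and $w$ are smooth and vanish for $t$ outside the support of $\chi$, and $\vartheta$ is causal. By \eqref{W}, $w$ is divergence-free and has mean zero.

\begin{lemma}\label{lem size}
There is $M=M(d,p)$ with $\norm{\vartheta}_{C_{t}L^{p}}\leq M\delta^{\frac1p}$ and $\norm{w}_{C_{t}L^{p'}}\leq M\delta^{\frac1{p'}}$. Moreover, $\norm{\vartheta}_{C_{t}W^{1,1}}\to0$ and $\norm{w}_{C_{t}W^{1,\tilde p}}\to0$ as $\omega\to\infty$.
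\end{lemma}

\begin{proof}
The balls are disjoint and $p'(p-1)=p$. Hence \eqref{mass} and \eqref{sum} give
\begin{align*}
\norm{\Theta(t)}_{L^{p}}^{p}&=\norm{\varphi}_{L^{p}}^{p}\sum_{k}\lvert m_{k}\rvert^{p}r_{k}^{-d(p-1)}\leq\norm{\varphi}_{L^{p}}^{p}\sum_{k}\mu_{k}\leq2d\delta\norm{\varphi}_{L^{p}}^{p},\\
\norm{w(t)}_{L^{p'}}^{p'}&\leq\sum_{k}\norm{W^{j}}_{L^{p'}}^{p'}\omega^{p'}r_{k}^{d}=\sum_{k}\norm{W^{j}}_{L^{p'}}^{p'}\mu_{k}\leq2d\delta\max_{j}\norm{W^{j}}_{L^{p'}}^{p'} .
\end{align*}
Since $\norm{\vartheta(t)}_{L^{p}}\leq2\norm{\Theta(t)}_{L^{p}}$, the first claim follows. By \eqref{sizes},
\[
\norm{\vartheta(t)}_{W^{1,1}}\lesssim\omega^{-1}r^{-1}=\omega^{\frac{p'}{d}-1},\qquad\norm{w(t)}_{W^{1,\tilde p}}\lesssim\omega r^{\frac d{\tilde p}-1}=\omega^{p'(1+\frac1d-\frac1p-\frac1{\tilde p})} .
\]
The two conditions in \eqref{range} say exactly that these two exponents are negative.
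\end{proof}

\subsubsection{Estimates on $\partial_{t}\vartheta+\dv(\vartheta w-a)$}

\begin{lemma}\label{lem cancel}
There is a smooth causal flux $S$, vanishing for $t$ outside the support of $\chi$, such that
\begin{equation}\label{cancel}
\partial_{t}\vartheta+\dv(\vartheta w+S-a)=0,\qquad\int_{\T}(\vartheta w+S-a)\,dx=0,
\end{equation}
and $\limsup_{\omega\to\infty}\norm{S}_{C_{t}L^{1}}\leq\delta/8$.
\end{lemma}

\begin{proof}
On the support of $m_{k}\varphi_{k}$ we have $w=\omega e_{j}$. Therefore
\begin{equation}\label{product}
\Theta w=\sum_{k}\omega m_{k}\varphi_{k}e_{j},\qquad\int_{\T}\vartheta w\,dx=\int_{\T}\Theta w\,dx=\int_{\T}a\,dx .
\end{equation}
The chain rule gives $\partial_{t}\varphi_{k}+\omega\partial_{j}\varphi_{k}=-\dot r_{k}\dv\big(\frac{x-x_{k}}{r_{k}}\varphi_{k}\big)$. Thus, setting
\[
S^{\mathrm{rad}}\triangleq\sum_{k}m_{k}\dot r_{k}\,\frac{x-x_{k}}{r_{k}}\,\varphi_{k},\qquad H\triangleq\sum_{k}\dot m_{k}\varphi_{k}-\dv a,
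\]
we obtain
\[
\partial_{t}\Theta+\dv(\Theta w+S^{\mathrm{rad}}-a)=H .
\]
Subtract the spatial mean from both sides, and note that $\dv(\vartheta w)=\dv(\Theta w)$. By Lemma \ref{lem K}, the first identity in \eqref{cancel} holds with
\[
S\triangleq S^{\mathrm{rad}}-\cK\ast H .
\]
The second follows from \eqref{product}, because $\varphi$ is even and $\cK$ has mean zero, so that $S$ has mean zero.

By \eqref{sizes}, $\norm{S^{\mathrm{rad}}(t)}_{L^{1}}\leq\sum_{k}\lvert m_{k}\rvert\lvert\dot r_{k}\rvert\lesssim r\to0$. Next, \eqref{mdot} and the identity $\dv a=\sum_{k}\mathbf 1_{Q_{k}}\partial_{j}a^{j}$ give
\begin{align*}
(\cK\ast H)(x)={}&\sum_{k}\int_{Q_{k}}\int_{\T}\partial_{j}a^{j}(y)\,\varphi_{k}(y')\big(\cK(x-y')-\cK(x-y)\big)\,dy'\,dy\\
&+\frac1\omega\sum_{k}\Big(\int_{Q_{k}}\partial_{t}a^{j}\,dy\Big)(\cK\ast\varphi_{k})(x).
\end{align*}
In the double integral $\lvert y-y'\rvert\leq\sqrt d\,h+r_{k}\leq dh$. Integrating in $x$, we find
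\[
\norm{\cK\ast H}_{C_{t}L^{1}}\leq\gamma(dh)\sum_{j=1}^{d}\norm{\partial_{j}a^{j}}_{C_{t}L^{1}}+\frac1\omega\norm{\cK}_{L^{1}}\norm{\partial_{t}a}_{C_{t}L^{1}} ,
\]
and \eqref{h} completes the proof.
\end{proof}

\subsubsection{The new defect}
Set $\theta_{1}\triangleq\theta_{0}+\vartheta$, $v_{1}\triangleq v_{0}+w$ and
\begin{equation}\label{R1}
R_{1}\triangleq(R_{0}-a)+S+\nabla\vartheta-v_{0}\vartheta-w(g+\theta_{0}).
\end{equation}
Then $R_{1}$ is causal and belongs to $C_{0}(L^{1})$, and
\[
v_{1}(g+\theta_{1})+R_{1}=\big[v_{0}(g+\theta_{0})+R_{0}\big]+\big[\vartheta w+S-a\big]+\nabla\vartheta .
\]
By \eqref{cancel}, $(\theta_{1},v_{1},R_{1})$ solves \eqref{defect}, so it is admissible. Lemma \ref{lem size} gives \eqref{step a}, and the first bound in \eqref{step b} for large $\omega$.

It remains to bound $R_{1}$. Since $v_{0}$ is bounded, Lemma \ref{lem size} shows that $\nabla\vartheta-v_{0}\vartheta\to0$ in $C_{t}L^{1}$. On the compact support of $\chi$, the curve $g+\theta_{0}$ is continuous in $L^{p}$. Given $\epsilon>0$, mollification in $x$ therefore splits it there as $G_{1}+G_{2}$, with $G_{1}$ bounded and $\sup_{t}\norm{G_{2}(t)}_{L^{p}}\leq\epsilon$. Consequently
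\[
\norm{w(g+\theta_{0})}_{C_{t}L^{1}}\leq\sqrt d\,\big(\norm{G_{1}}_{L^{\infty}_{t,x}}\norm{w}_{C_{t}L^{1}}+\epsilon M\delta^{\frac1{p'}}\big).
\]
Letting $\omega\to\infty$ and then $\epsilon\to0$, we see that this term tends to zero as well. Now \eqref{moll}, \eqref{R1} and Lemma \ref{lem cancel} yield $\limsup_{\omega\to\infty}\norm{R_{1}}_{C_{t}L^{1}}\leq\delta/4$. Any sufficiently large $\omega$ thus proves Proposition \ref{prop step}. \qed

\section{Proofs of Theorems \ref{thm mult}--\ref{thm trans} and Corollary \ref{cor force}}\label{sec stoch}
Take $v,\sigma,\bar\rho$ and $\cS$ from Theorem \ref{thm det}, with $f=0$ except in Corollary \ref{cor force}. The value of $\alpha$ matters only for additive noise. For $c\in\R$ put $\theta_{c}\triangleq\bar\rho+c\sigma$. By linearity,
\begin{equation}\label{line}
\partial_{t}\theta_{c}+\dv(v\theta_{c})=\Delta\theta_{c}+f,\qquad\theta_{c}(0)=\rin,\qquad\int_{\T}\theta_{c}v\,dx=c\,te^{-t}e_{1}.
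\end{equation}
For $t>0$ the flux of $\sigma$ is non-zero, so $\sigma(t)\not\equiv0$. Hence
\begin{equation}\label{distinct}
c\mapsto\theta_{c}(t)\ \text{ is injective,}\qquad\text{and}\qquad\norm{\theta_{c}(t)}_{L^{p}}\to\infty\ \text{ as }c\to\infty .
\end{equation}
This proves Corollary \ref{cor force}, with $u=v$ and $\rho_{c}=\theta_{c}$. In each stochastic case we shall show separation in law by checking that the means $\mathbb E[\rho_{c}(t)]\in L^{p}(\T)$ are distinct.

\subsection{Proof of Theorem \ref{thm mult}}
Let $u\triangleq v$ and $\rho_{c}\triangleq\mathcal E\theta_{c}$, where $\mathcal E(t)\triangleq e^{B(t)-t/2}$. We have $d\mathcal E=\mathcal E\,dB$, and $\langle\theta_{c},\phi\rangle$ is $C^{1}$ in time by \eqref{line}. So It\^o's product rule gives \eqref{weak}. The process $\mathcal E$ is adapted, positive, and continuous in every $L^{q}(\Omega)$ with $q<\infty$, which gives the stated regularity. If $c\neq0$ and $t>0$, the flux in \eqref{line} is non-zero, so $\rho_{c}(t)\not\equiv0$. Finally, the means $\mathbb E[\rho_{c}(t)]=\theta_{c}(t)$ are distinct by \eqref{distinct}. \qed

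\subsection{Proof of Theorem \ref{thm add}}
We first recall the standard regularity of the solution of
\begin{equation}\label{heat}
dz=\Delta z\,dt+dB,\qquad z(0)=0 .
\end{equation}

\begin{lemma}\label{lem z}
Let $\alpha\triangleq\min\{\frac\varsigma2,\frac16\}$. Equation \eqref{heat} has an adapted weak solution $z$ such that $\norm{z}_{C^{2\alpha}([0,T]\times\T)}$ has finite moments of all orders, for every $T$.
\end{lemma}

\begin{proof}
Let $(\phi_{n})$ be a real orthonormal basis of the mean-zero functions with $-\Delta\phi_{n}=\lambda_{n}\phi_{n}$. Then $\beta_{n}\triangleq\langle B,\phi_{n}\rangle$ is a Brownian motion with variance $b_{n}t$, where $b_{n}\triangleq\langle GG^{\ast}\phi_{n},\phi_{n}\rangle$. With $\nu\triangleq\frac d2+2\varsigma$, the trace hypothesis reads $\sum_{n}\lambda_{n}^{\nu}b_{n}<\infty$.

The solution is $z=\sum_{n}z_{n}\phi_{n}$, with $z_{n}(t)\triangleq\int_{0}^{t}e^{-\lambda_{n}(t-\tau)}d\beta_{n}(\tau)$. For $s<t$, It\^o's isometry gives
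\[
\mathbb E\lvert z_{n}(t)-z_{n}(s)\rvert^{2}\leq b_{n}(t-s)+\frac{b_{n}}{2\lambda_{n}}\big(1-e^{-\lambda_{n}(t-s)}\big)^{2}\leq2b_{n}(t-s).
\]
These increments are Gaussian, so Minkowski's inequality yields $\mathbb E\norm{z(t)-z(s)}_{H^{\nu}}^{q}\leq C_{q}(t-s)^{q/2}$ for all $q\geq2$. By Kolmogorov's continuity criterion, $z$ has a modification whose norm in $C^{1/3}([0,T];H^{\nu})$ has all moments. The embedding $H^{\nu}(\T)\hookrightarrow C^{2\alpha}(\T)$ concludes the proof.
\end{proof}

We use this $\alpha$ in Theorem \ref{thm det}, and set
\[
N(t)\triangleq\norm{z}_{C^{\alpha}([0,t]\times\T)}=\norm{z^{t}}_{X},\qquad T_{L}\triangleq L\wedge\inf\{t\geq0:N(t)\geq L\}.
\]
The process $N$ is adapted and non-decreasing, with $N(0)=0$. It is also continuous, because $t\mapsto z^{t}$ is continuous in the supremum norm and locally bounded in $C^{2\alpha}$. Hence the $T_{L}$ are strictly positive stopping times that increase to infinity, and $N(T_{L})\leq L$. They do not involve $p$, $\tilde p$ or $\rin$.

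Let $u\triangleq v$ and
\[
\rho_{c}\triangleq\theta_{c}+z+\cS z .
\]
By Theorem \ref{thm det}(iii), $\rho_{c}$ is adapted and has continuous paths in $L^{p}$. Adding \eqref{line}, \eqref{heat} and the equation of $\cS z$ gives \eqref{weak}, which also shows that $\langle\rho_{c},\phi\rangle$ is a semimartingale. Moreover,
\begin{equation}\label{add bound}
\norm{\rho_{c}(t)-\theta_{c}(t)}_{L^{p}}\leq(1+C)N(t)\qquad\forall\,t\geq0 .
\end{equation}
Since $N(T)$ has all moments, dominated convergence gives $\rho_{c}\in C([0,T];L^{q}(\Omega;L^{p}))$. For $t\leq T_{L}\leq L$ the right side of \eqref{add bound} is at most $(1+C)L$, so $\rho_{c}\in L^{\infty}(\Omega;C([0,T_{L}];L^{p}))$. On $\{T_{L}\geq T\}$ we get
\[
\norm{\rho_{c}(T)}_{L^{p}}\geq\norm{\theta_{c}(T)}_{L^{p}}-(1+C)L,
\]
which exceeds $\Lambda$ for all large $c$ by \eqref{distinct}. Finally, the means $\mathbb E[\rho_{c}(t)]=\mathbb E[\rho_{0}(t)]+c\sigma(t)$ are distinct for $t>0$. \qed

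\subsection{Proof of Theorem \ref{thm trans}}
Define
\[
u(t,x)\triangleq v(t,x-B(t)),\qquad\rho_{c}(t,x)\triangleq\theta_{c}(t,x-B(t)).
\]
Translations are isometries of $L^{p}$, $L^{p'}$ and $W^{1,\tilde p}$, and act continuously on these spaces. Hence $u$ and $\rho_{c}$ are adapted and continuous in time, and at each time they have the same deterministic norms as $v$ and $\theta_{c}$. This gives the stated regularity. The identity \eqref{flux} follows from \eqref{line}, and the lower bound for $\norm{\rho_{c}(T)}_{L^{p}}$ from \eqref{distinct}.

For $\phi\in C^{\infty}(\T)$ let $F(t,y)\triangleq\langle\theta_{c}(t),\phi(\cdot+y)\rangle$. By \eqref{line}, $F$ and all its derivatives in $y$ are $C^{1}$ in $(t,y)$, and
\[
\partial_{t}F(t,y)=\big\langle\theta_{c}(t),\,v(t)\cdot\nabla\phi(\cdot+y)+\Delta\phi(\cdot+y)\big\rangle .
\]
At $y=B(t)$ a change of variables gives
\[
F=\langle\rho_{c},\phi\rangle,\qquad\partial_{t}F=\langle\rho_{c},u\cdot\nabla\phi+\Delta\phi\rangle,\qquad\partial_{y_{i}}F=\langle\rho_{c},\partial_{i}\phi\rangle .
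\]
It\^o's formula for $F(t,B(t))$, in Stratonovich form, is therefore \eqref{weak}. Finally, $\mathbb E[\rho_{c}(t)]=e^{t\Delta/2}\theta_{c}(t)$. The heat semigroup is injective, so these means are distinct for $t>0$ by \eqref{distinct}. \qed

\end{document}
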